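\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\hx}{\hat{\boldsymbol{x}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
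\DeclareMathOperator{\dv}{div}

\title{Pure partition functions of multiple SLEs for $\kappa\in(0,8)$:\\
a maximum principle and Coulomb gas integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short deterministic proof of the theorems of Feng, Liu, Peltola, and Wu on $\SLE_\kappa$ partition functions. For all $\kappa\in(0,8)$, the pure partition functions of $N$ curves exist and are unique, positive, and real-analytic in $\kappa$. They vanish to order exactly $N-1$ at $\kappa=8$, and they determine the signs of the Coulomb gas integrals through the meander matrix.

The proof rests on one maximum principle for the sum of the BPZ equations, obtained from the divergence theorem. It uses neither SLE nor the Flores--Kleban uniqueness theorem. As by-products, the renormalized pure partition functions remain positive and analytic for $\kappa<12$, and we obtain an upper bound with the exact collision exponent for $\kappa\in[6,8)$.
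\end{abstract}

\tableofcontents

\section{Introduction}

The interaction between the curves of a multiple Schramm--Loewner evolution (SLE) is encoded in a partition function, which is a positive M\"obius covariant solution of the Belavin--Polyakov--Zamolodchikov (BPZ) equations~\cite{BBK05,Dub07}. Prescribing how the curves connect leads to the \emph{pure} partition functions. Feng, Liu, Peltola, and Wu~\cite{FLPW24} constructed these for all $\kappa\in(0,8)$, proved that they are analytic in $\kappa$, and used them to find the signs of a family of Coulomb gas integrals. The difficulty is to obtain positivity and boundary asymptotics together. Integral formulas do not reveal the sign, while for probabilistic constructions the asymptotics are hard to control when $\kappa>6$.

Our purpose is to show that \emph{positivity follows from the equations and the asymptotics}, by an elementary argument which covers all $\kappa$ at once. The same argument gives uniqueness, analyticity, and the limit $\kappa\to8$. We thus reprove the two main theorems of~\cite{FLPW24}, stated below as Theorems~\ref{thm:CGI} and~\ref{thm:PPF}. Beyond classical analysis, the only result we use without proof is that Dunkl operators commute. The Frobenius expansions and the measures on curves, also studied in~\cite{FLPW24}, are not treated here.

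\medskip

We write $\X_{2N}=\{\x\in\R^{2N}\colon x_1<\dots<x_{2N}\}$, and we let $\LP_N$ be the set of link patterns, that is, non-crossing pairings of $\{1,\dots,2N\}$, with $\LP_0=\{\emptyset\}$. Set
\[
h=\frac{6-\kappa}{2\kappa},\qquad \nu=-2\cos(4\pi/\kappa),\qquad \Delta(\x)=\prod_{i<j}(x_j-x_i).
\]
We consider the following properties of a smooth function $F$ on $\X_{2N}$.
\begin{itemize}[leftmargin=3.5em]
\item[(PDE)] \textbf{BPZ equations:} for $1\le j\le 2N$,
\[
\cD_jF:=\Big[\frac\kappa2\,\partial_j^2+\sum_{i\ne j}\Big(\frac{2}{x_i-x_j}\,\partial_i-\frac{2h}{(x_i-x_j)^2}\Big)\Big]F=0 .
\]
\item[(COV)] \textbf{M\"obius covariance:} $F(\x)=\prod_i\varphi'(x_i)^h\,F(\varphi(x_1),\dots,\varphi(x_{2N}))$ whenever $\varphi$ is a M\"obius automorphism of the upper half-plane with $\varphi(x_1)<\dots<\varphi(x_{2N})$.
\item[(PLB)] \textbf{Power-law bound:} $|F(\x)|\le C\,\Pi(\x)^p$, where $\Pi(\x):=\prod_{i<j}\max\{x_j-x_i,(x_j-x_i)^{-1}\}$ and the constants $C,p>0$ depend only on $\kappa$.
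\end{itemize}

\subsection{Coulomb gas integrals and their signs}

\begin{definition}\label{def:CGI}
Let $\beta=\{\{a_1,b_1\},\dots,\{a_N,b_N\}\}\in\LP_N$, with $a_r<b_r$. Choose disjoint simple arcs $\gamma_r$ from $x_{a_r}$ to $x_{b_r}$ in the upper half-plane, and let $\vartheta_r$ be a Pochhammer contour around $x_{a_r}$ and $x_{b_r}$ in a thin neighborhood of $\gamma_r$. For $8/\kappa\notin\mathbb Z$, the \emph{Coulomb gas integral} of $\beta$ is
\[
\cF_\beta^{(\kappa)}(\x):=\bigg(\frac{\nu\;\Gamma(2-8/\kappa)}{4\sin^2(4\pi/\kappa)\,\Gamma(1-4/\kappa)^2}\bigg)^{N}\Delta(\x)^{2/\kappa}\oint_{\vartheta_1}\!\ud u_1\cdots\oint_{\vartheta_N}\!\ud u_N\;I,
\]
where
\[
I:=\prod_{r<s}(u_s-u_r)^{8/\kappa}\prod_{r,i}(u_r-x_i)^{-4/\kappa}.
\]
The branch of $I$ is positive when every $u_r$ is real and slightly to the right of $x_{a_r}$. The contours are oriented as in~\cite{FLPW24}, so that for $\kappa>4$, shrinking $\vartheta_r$ onto $\gamma_r$ gives $4\sin^2(4\pi/\kappa)$ times the integral along $\gamma_r$. We set $\cF^{(\kappa)}_\emptyset=1$.
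\end{definition}

\begin{theorem}\label{thm:CGI}
Fix $N\ge1$ and $\beta\in\LP_N$.
\begin{enumerate}[leftmargin=2em]
\item The function $\cF_\beta^{(\kappa)}$ extends real-analytically to all $\kappa\in(0,8)$.
\item The extension satisfies \textnormal{(PDE)}, \textnormal{(COV)}, and \textnormal{(PLB)}, and its sign is as follows.
\begin{itemize}[leftmargin=3.5em]
\item[\textnormal{(POS)}] If $\kappa\in\big(\frac{8}{4m-1},\frac{8}{4m-3}\big)$ for an integer $m\ge1$, it is positive on $\X_{2N}$.
\item[\textnormal{(NUL)}] If $\kappa=\frac{8}{2m+1}$ for an integer $m\ge1$, it vanishes identically.
\item[\textnormal{(SGN)}] If $\kappa\in\big(\frac{8}{4m+1},\frac{8}{4m-1}\big)$ for an integer $m\ge1$, and $N\ge2$, it takes a positive value, a negative value, and the value zero.
\end{itemize}
\end{enumerate}
\end{theorem}

\subsection{Pure partition functions and their dependence on $\kappa$}

For $\beta\in\LP_N$ and $1\le j<2N$, let $\beta/j\in\LP_{N-1}$ be obtained by deleting $j$ and $j+1$, linking their former partners to each other if $\{j,j+1\}\notin\beta$, and relabeling. Let $\hx$ denote $\x$ with $x_j$ and $x_{j+1}$ deleted, and put $x_0=-\infty$ and $x_{2N+1}=+\infty$.

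\begin{definition}
The \emph{pure partition functions} are positive functions $\cZ_\alpha^{(\kappa)}$ on $\X_{2N}$, for $\alpha\in\LP_N$ and $N\ge0$, which satisfy $\cZ^{(\kappa)}_\emptyset=1$, (PDE), (COV), (PLB), and the following property.
\begin{itemize}[leftmargin=3.5em]
\item[(ASY)] \textbf{Asymptotics:} for $1\le j<2N$ and $\xi\in(x_{j-1},x_{j+2})$,
\[
\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{2h}\,\cZ^{(\kappa)}_\alpha(\x)=\one\{\{j,j+1\}\in\alpha\}\;\cZ^{(\kappa)}_{\alpha/j}(\hx).
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:PPF}
For every $\kappa\in(0,8)$, the pure partition functions exist. They are unique, even if positivity and \textnormal{(PLB)} are not required, and for each $N$ they are linearly independent. Moreover, for $N\ge1$, $\alpha\in\LP_N$, and $\x\in\X_{2N}$, the following hold.
\begin{enumerate}[leftmargin=2em]
\item The map $\kappa\mapsto\cZ_\alpha^{(\kappa)}(\x)$ is real-analytic on $(0,8)$.
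\item The map $\kappa\mapsto\cZ_\alpha^{(\kappa)}(\x)/(8-\kappa)^{N-1}$ extends to a positive real-analytic function on $(0,12)$. In particular, it has a limit in $(0,\infty)$ as $\kappa\to8-$.
\end{enumerate}
\end{theorem}

We prove Theorems~\ref{thm:CGI} and~\ref{thm:PPF} in Section~\ref{sec:PPF}. The property (PLB) will come from the next bounds.

\begin{proposition}\label{prop:bounds}
For $\kappa\in(0,6)$ and $\kappa\in[6,8)$, respectively, we have
\[
\cZ^{(\kappa)}_\alpha\le U_\alpha:=\prod_{\{a,b\}\in\alpha}|x_b-x_a|^{-2h}
\qquad\text{and}\qquad
\sum_{\alpha\in\LP_N}\cZ^{(\kappa)}_\alpha\le U:=\prod_{i<j}(x_j-x_i)^{(-1)^{j-i}\,2h}.
\]
\end{proposition}

The first bound is known~\cite{PW19,Wu20}. The product $U$ appears in~\cite{PW19,PW23}, but its use for $\kappa>6$ seems to be new, as does the range $\kappa\in(8,12)$ in Theorem~\ref{thm:PPF}.

\medskip

Without positivity, solutions with these asymptotics were found by Flores and Kleban~\cite{FK15} and, for irrational $\kappa$, by Kyt\"ol\"a and Peltola~\cite{KP16}. Positive ones were constructed from SLE in~\cite{PW19} for $\kappa\le4$, in~\cite{Wu20} for $\kappa\le6$, and in~\cite{FLPW24} for $\kappa\in(4,8)$; see also~\cite{Zha23,AHSY23,AMY25}. The proof in~\cite{FLPW24} combines these constructions with reversibility of SLE, hypoellipticity, and the uniqueness theorem of~\cite{FK15}. At $\kappa=8$, it also uses meander determinants and the uniform spanning tree results of~\cite{LPW25}.

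Recently, Chen, Huang, and Wu~\cite{CHW26} computed the dimension of the solution space with no growth assumption, and showed that a power-law bound is automatic. Zhan~\cite{Zha26} gave an analytic construction for $N=3$, in which positivity is proved with SLE martingales. We know of no earlier proof of positivity for general $N$ and $\kappa$ that avoids SLE.

\subsection{The meander relation and the method of proof}

For $\alpha,\beta\in\LP_N$, let $\ell(\alpha,\beta)$ be the number of loops obtained by drawing $\alpha$ above the real line and $\beta$ below it. The \emph{meander matrix} is $\cM(\alpha,\beta):=\nu^{\ell(\alpha,\beta)}$.

\begin{proposition}\label{prop:meander}
For $\kappa\in(0,8)$ and $\beta\in\LP_N$, we have
$\cF^{(\kappa)}_\beta=\sum_{\alpha\in\LP_N}\cM(\alpha,\beta)\,\cZ^{(\kappa)}_\alpha$.
\end{proposition}

We take this relation of~\cite{FK15,FPW24,FLPW24} as the definition of $\cZ_\alpha^{(\kappa)}$ for generic $\kappa$. It then remains to exclude poles in $\kappa$ and to determine the sign. Both are settled by the following observations on $f=\Delta^{-2/\kappa}F$.
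\begin{itemize}[leftmargin=1.5em]
\item The sum of the BPZ equations says that the vector field $\Delta^{8/\kappa}\nabla f$ is divergence-free. Its flux through a wall $\{x_j=x_{j+1}\}$ is a positive multiple of the limit in (ASY).
\item This vector field stays \emph{bounded}, even where many points collide. Hence the corners of $\X_{2N}$ carry no flux and need no analysis. In contrast, the elliptic uniqueness proof in~\cite{FK15} needs detailed estimates there, and fills the second article of that series.
\item The function $f$ is homogeneous of \emph{negative} degree. The divergence theorem then forces $f\ge0$ as soon as the flux through the walls is non-negative.
\end{itemize}

The boundedness comes from a first-order system of Knizhnik--Zamolodchikov (KZ) type. Such a form of the chordal BPZ equations is the main tool of~\cite{CHW26}, which builds on~\cite{HW26}. We derive it from Dunkl operators, following the Matsuo--Cherednik correspondence~\cite{Mat92,Che94,FV03}. The link between the summed equations and Dyson's model goes back to Cardy~\cite{Car03}, and our truncation is the one behind Kato's inequality~\cite{Kat72}. Lemmas~\ref{lem:CGI_PDE} and~\ref{lem:CGI_flux} are essentially known~\cite{Dub06,FK15,FPW24,FLPW24}, and we include short direct proofs. Extracting a leading coefficient at an exceptional value of $\kappa$ is an idea of~\cite{FK15}. The new step is the maximum principle, Proposition~\ref{prop:max}, together with its use in Section~\ref{sec:PPF}.

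\paragraph*{Outline of this article.}
Section~\ref{sec:flux} proves the gradient bound and defines the flux. Section~\ref{sec:max} proves the maximum principle. In Section~\ref{sec:CGI} we compute the flux of the Coulomb gas integrals, and in Section~\ref{sec:PPF} we deduce the main results.

\section{The BPZ equations near collisions}\label{sec:flux}

From now on, $n=2N$ and $k=4/\kappa$, so that $2h=\frac32k-1$ and $\nu=-2\cos\pi k$. The range $\kappa\in(0,8)$ is $k>\frac12$, but we also allow complex $k$. We usually omit the parameter from the notation.

For fixed $j$, the quantities $y_i:=1/(x_j-x_i)$ satisfy
\begin{equation}\label{eq:partial}
\frac{y_i-y_l}{x_i-x_l}=y_i\,y_l .
\end{equation}
This gives $\cD_j\Delta^{k/2}=(\frac6\kappa-1-2h)\,\Delta^{k/2}\sum_{i\ne j}y_i^2=0$. Hence, by the Leibniz rule,
\begin{equation}\label{eq:Lambda}
\cD_j(\Delta^{k/2}f)=\frac\kappa2\,\Delta^{k/2}\Lambda_jf,\qquad\text{where}\qquad
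\Lambda_j:=\partial_j^2+k\sum_{i\ne j}\frac{\partial_j-\partial_i}{x_j-x_i}.
\end{equation}
If $\Delta^{k/2}f$ satisfies (COV), then $f$ is homogeneous of degree
\begin{equation}\label{eq:degree}
-2Nh-\tfrac k2N(2N-1)=N\big(1-(N+1)k\big).
\end{equation}

By a \emph{solution} we mean a smooth $f\colon\X_n\to\C$ with $\Lambda_jf=0$ for all $j$. A family of solutions $f^{(k)}$ is \emph{holomorphic} if it is smooth in $(k,\x)$ and holomorphic in $k$. It is \emph{meromorphic} if, near each $k_0$, it becomes holomorphic after multiplication by a power of $k-k_0$.

\subsection{A first-order system}

Let $s_{ij}$ be the transposition of $i$ and $j$. On smooth functions of $n$ distinct real variables, consider the Dunkl operators
\[
T_jg:=\partial_jg+k\sum_{i\ne j}\frac{g-g\circ s_{ij}}{x_j-x_i}.
\]
They satisfy $(T_lg)\circ s_{ij}=T_{s_{ij}(l)}(g\circ s_{ij})$. By~\cite[Theorem~1.9]{Dun89}, we have $T_iT_jg=T_jT_ig$ for polynomials $g$; this identity is polynomial in $k$, so it holds for all $k\in\C$. It extends to smooth $g$, because its two sides at $\x$ involve only the $2$-jets of $g$ at the permutations of $\x$, and a polynomial can match these jets.

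Extend a solution $f$ to a symmetric function of $n$ distinct real variables, and set
\[
\Psi_S:=\Big(\prod_{j\in S}T_j\Big)f,\qquad S\subset\{1,\dots,n\}.
\]
Thus $\Psi=(\Psi_S)_S$ takes values in $\C^{2^n}$, and $\Psi_{\{j\}}=\partial_jf$. Define constant matrices by
\[
(E_j\Psi)_S:=\one\{j\notin S\}\,\Psi_{S\cup\{j\}}\qquad\text{and}\qquad(P_{ij}\Psi)_S:=\Psi_{s_{ij}(S)}.
\]

\begin{lemma}
For every solution $f$ and every $j$, we have on $\X_n$
\begin{equation}\label{eq:KZ}
\partial_j\Psi=E_j\Psi+k\sum_{i\ne j}\frac{P_{ij}-1}{x_j-x_i}\,\Psi .
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ is symmetric, $T_j^2f=T_j\partial_jf=\Lambda_jf$. This vanishes on $\X_n$ for all $j$, and hence everywhere by symmetry. Commutativity now gives $T_j\Psi_S=(E_j\Psi)_S$. As $\Psi_S\circ s_{ij}=\Psi_{s_{ij}(S)}$, this is~\eqref{eq:KZ}.
\end{proof}

By induction on $|S|$, equation~\eqref{eq:KZ} expresses $\Psi_S$ on $\X_n$ through derivatives of $f$, with coefficients polynomial in $k$. In particular, for a holomorphic family, $\Psi$ is continuous in $k$.

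\subsection{Gradient bound and boundary flux}

For $1\le j<n$, we use the coordinates $(\delta,\xi,\hx)$, where $x_j=\xi-\delta/2$ and $x_{j+1}=\xi+\delta/2$. Then $\partial_\delta=\frac12(\partial_{j+1}-\partial_j)$. The $j$th \emph{wall} is $W_j:=\{(\xi,\hx)\colon\hx\in\X_{n-2},\ x_{j-1}<\xi<x_{j+2}\}$. As $\delta\to0$, we have
\begin{equation}\label{eq:rho}
\Delta(\x)/\delta\longrightarrow\rho^2\Delta(\hx),\qquad\text{where}\qquad\rho:=\prod_{i\ne j,j+1}|x_i-\xi| .
\end{equation}
The \emph{flux} of a function $f$ through $W_j$ is the following limit, when it exists:
\[
\Phi_jf(\xi,\hx):=-\rho^k\lim_{\delta\to0}\delta^{2k}\,\partial_\delta f .
\]

\begin{lemma}\label{lem:flux}
Let $f$ be a solution with $\Re k>0$.
\begin{enumerate}[leftmargin=2em]
\item The vector field $\Delta^{2k}\nabla f$ is bounded on bounded subsets of $\X_n$.
\item The flux $\Phi_jf$ exists. For a holomorphic family, it is holomorphic in $k$.
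\item If $k>\frac12$ and $F=\Delta^{k/2}f$, then
\begin{equation}\label{eq:flux_ASY}
\lim_{\delta\to0}\delta^{2k-1}f=\frac{\rho^{-k}\,\Phi_jf}{2k-1}
\qquad\text{and}\qquad
\lim_{x_j,x_{j+1}\to\xi}\delta^{2h}F=\frac{\Delta(\hx)^{k/2}\,\Phi_jf}{2k-1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\x\in\X_n$ with $|\x|\le R$, and set $\x^0:=(2R,4R,\dots,2nR)$. Along the segment $\x(t)=(1-t)\x^0+t\x$, each function $L_{ij}(t):=\log(x_j(t)-x_i(t))$ with $i<j$ is non-increasing. By~\eqref{eq:KZ},
\[
\frac{\ud\Psi}{\ud t}=\sum_j\dot x_j\,E_j\Psi+k\sum_{i<j}\dot L_{ij}\,(P_{ij}-1)\Psi .
\]
The matrices $P_{ij}-1$ are self-adjoint with eigenvalues $0$ and $-2$. Therefore, with $C$ depending only on $R$ and $n$,
\[
\frac{\ud}{\ud t}|\Psi|^2\le\Big(2C-4\Re k\sum_{i<j}\dot L_{ij}\Big)|\Psi|^2 .
\]
Since $\sum_{i<j}L_{ij}=\log\Delta$, Gr\"onwall's inequality yields
\begin{equation}\label{eq:apriori}
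|\Delta^{2k}\Psi|(\x)\le e^{C}\,|\Delta^{2k}\Psi|(\x^0).
\end{equation}
This proves Item~1.

Near a compact subset of $W_j$, equation~\eqref{eq:KZ} gives $\partial_\delta\Psi=\frac k\delta(P_{j,j+1}-1)\Psi+O(|\Psi|)$. Now $\partial_\delta f=\frac12(\Psi_{\{j+1\}}-\Psi_{\{j\}})$, and $P_{j,j+1}$ exchanges these two components. Thus $\partial_\delta^2f=-\frac{2k}\delta\partial_\delta f+O(|\Psi|)$. By~\eqref{eq:rho} and~\eqref{eq:apriori},
\[
\partial_\delta\big(\delta^{2k}\partial_\delta f\big)=O\big(|\delta^{2k}\Psi|\big)=O(1).
\]
Hence the flux exists, and
\begin{equation}\label{eq:rate}
\delta^{2k}\partial_\delta f=-\rho^{-k}\,\Phi_jf+O(\delta).
\end{equation}
The error is locally uniform on $W_j$ and, for a holomorphic family, locally uniform in $k$. This proves Item~2.

For $k>\frac12$, dividing~\eqref{eq:rate} by $\delta^{2k}$ and integrating in $\delta$ gives the first limit in~\eqref{eq:flux_ASY}, locally uniformly on $W_j$. The second follows from~\eqref{eq:rho}, because $\delta^{2h}F=(\Delta/\delta)^{k/2}\,\delta^{2k-1}f$.
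\end{proof}

\section{The maximum principle}\label{sec:max}

In this section $k>0$ is real and $w:=\Delta^{2k}$. Summing the operators in~\eqref{eq:Lambda}, we get
\begin{equation}\label{eq:div}
\sum_j\Lambda_jf=\sum_j\partial_j^2f+2k\sum_{i<j}\frac{\partial_jf-\partial_if}{x_j-x_i}=\frac1w\dv(w\nabla f).
\end{equation}

\begin{proposition}\label{prop:max}
Let $f\colon\X_n\to\R$ be smooth and homogeneous of degree $d<0$. Suppose that
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em]
\item $\dv(w\nabla f)\le0$;
\item $w\nabla f$ is bounded on bounded subsets of $\X_n$;
\item for every $j$, the flux $\Phi_jf$ exists and is non-negative on $W_j$.
\end{enumerate}
Then either $f\equiv0$, or $f>0$ on $\X_n$.
\end{proposition}

\begin{proof}
Fix a smooth non-increasing $\psi\colon\R\to[0,1]$ which is positive exactly on $(-\infty,0)$. By~(a), the vector field $V:=\psi(f)\,w\nabla f$ satisfies
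\[
\dv V=\psi'(f)\,w|\nabla f|^2+\psi(f)\dv(w\nabla f)\le0 .
\]
We integrate this over the convex domain
\[
D_\epsilon:=\{\x\colon|\x|<1\text{ and }x_{j+1}-x_j>\epsilon\text{ for all }j\},
\]
whose closure is a compact subset of $\X_n$. Its boundary consists of a spherical part $S_\epsilon$ and flat faces $A_{j,\epsilon}\subset\{x_{j+1}-x_j=\epsilon\}$. On $S_\epsilon$, Euler's identity shows that the outward normal component of $V$ is $d\,\psi(f)fw=|d|\,\psi(f)|f|w$. On $A_{j,\epsilon}$, it is $-\sqrt2\,\psi(f)\,w\,\partial_\delta f$. The divergence theorem gives
\begin{equation}\label{eq:key}
|d|\int_{S_\epsilon}\psi(f)\,|f|\,w\;\le\;\sqrt2\,\sum_j\int_{A_{j,\epsilon}}\max\{w\,\partial_\delta f,\,0\}.
\end{equation}

Parametrize $A_{j,\epsilon}$ by $(\xi,\hx)$, which ranges in a bounded subset of $W_j$ independent of $\epsilon$. The integrand on the right of~\eqref{eq:key} is uniformly bounded by~(b). It tends to zero pointwise as $\epsilon\to0$, since~\eqref{eq:rho} and~(c) give
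\[
w\,\partial_\delta f\longrightarrow-\rho^{3k}\Delta(\hx)^{2k}\,\Phi_jf\le0 .
\]
So the right side of~\eqref{eq:key} tends to zero. The left side is non-negative and non-decreasing as $\epsilon\downarrow0$, so it vanishes for every $\epsilon$. Thus $f\ge0$ on the unit sphere, and on all of $\X_n$ by homogeneity.

Finally, the operator~\eqref{eq:div} is elliptic, with smooth coefficients and no zeroth-order term. By Hopf's strong maximum principle~\cite[Theorem~3.5]{GT01}, a supersolution which attains its minimum in a connected open set is constant. Hence $f\equiv0$ if $f$ has a zero.
\end{proof}

By~\eqref{eq:div} and Lemma~\ref{lem:flux}, every real solution satisfies (a) and (b).

\begin{corollary}\label{cor:unique}
Let $k>0$, and let $f$ be a solution which is homogeneous of negative degree. If $\Phi_jf\equiv0$ for all $j$, then $f\equiv0$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:max} to $\pm\Re f$ and $\pm\operatorname{Im}f$.
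\end{proof}

\section{Coulomb gas integrals}\label{sec:CGI}

The goal of this section is to show that $g_\beta:=\Delta^{-k/2}\cF_\beta$ is a solution and to compute its flux. The contours in Definition~\ref{def:CGI} avoid the singularities of $I$, and they can be kept fixed when $\x$ varies locally. So $g_\beta$ is a meromorphic function of $k$ times an integral which is entire in $k$ and smooth in $(k,\x)$.

\subsection{BPZ equations and M\"obius covariance}

\begin{lemma}\label{lem:CGI_PDE}
The functions $g_\beta$ form a meromorphic family of solutions, and $\cF_\beta$ satisfies \textnormal{(COV)}.
\end{lemma}

\begin{proof}
The contours are disjoint and $I$ is single-valued on their product, so total $u_r$-derivatives integrate to zero. Fix $j$ and put $v_r:=1/(u_r-x_j)$. Using $(v_r-v_s)/(u_r-u_s)=-v_rv_s$, we find
\[
\Lambda_jI=k\bigg[k\Big(\sum_rv_r\Big)^2+\sum_rv_r^2+k\sum_r\sum_{i\ne j}\frac{v_r}{u_r-x_i}\bigg]I=-k\sum_r\partial_{u_r}(v_rI).
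\]
Hence $\Lambda_jg_\beta=0$.

Covariance under translations and dilations follows by a change of variables, since $I\,\ud u_1\cdots\ud u_N$ has the degree~\eqref{eq:degree}. Next, let $K:=\sum_i(x_i^2\partial_i+2hx_i)$. Differentiation gives
\begin{equation}\label{eq:K}
\Delta^{-k/2}K(\Delta^{k/2}I)+\sum_r\partial_{u_r}(u_r^2I)=(1-k)\Big(2\sum_ru_r-\sum_ix_i\Big)I .
\end{equation}
Set $P(z):=\prod_i(z-x_i)$ and $Q(z):=\prod_r(z-u_r)$. Then
\[
\partial_{u_r}\Big(\frac{P(u_r)}{Q'(u_r)^2}\,I\Big)
=(1-k)\,\frac{P(u_r)}{Q'(u_r)^2}\Big(\sum_i\frac1{u_r-x_i}-\sum_{s\ne r}\frac2{u_r-u_s}\Big)I
=(1-k)\,I\operatorname*{Res}_{z=u_r}\frac{P(z)}{Q(z)^2}.
\]
Expanding $P/Q^2$ at infinity shows that these residues sum to $2\sum_ru_r-\sum_ix_i$. So the right side of~\eqref{eq:K} is a sum of total derivatives, and $K\cF_\beta=0$.

For $\varphi_c(z):=z/(1+cz)$, it follows that $\prod_i\varphi_c'(x_i)^h\,\cF_\beta(\varphi_c(\x))$ is constant in $c$ on the interval where all $1+cx_i>0$. Any $\varphi$ in (COV) has its pole outside $[x_1,x_n]$. After translating so that $x_1=0$, it is therefore such a $\varphi_c$ followed by an increasing affine map. This proves (COV).
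\end{proof}

\subsection{Asymptotics properties}

\begin{lemma}\label{lem:CGI_flux}
For $\beta\in\LP_N$ and $1\le j<n$, we have, as meromorphic functions on $\{\Re k>0\}$,
\begin{equation}\label{eq:CGI_flux}
\Phi_jg_\beta(\xi,\hx)=(2k-1)\;\nu^{\one\{\{j,j+1\}\in\beta\}}\;g_{\beta/j}(\hx).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are meromorphic by Lemma~\ref{lem:flux}, so we may take $k\in(\frac12,1)$. With $\Beta$ denoting Euler's beta function, we then have
\begin{equation}\label{eq:arcs}
g_\beta=\Big(\frac{\nu}{\Beta(1-k,1-k)}\Big)^NJ_\beta,\qquad\text{where}\qquad J_\beta:=\int_{\gamma_1}\!\ud u_1\cdots\int_{\gamma_N}\!\ud u_N\;I .
\end{equation}
The reflection formula for $\Gamma$ gives $\nu\,\Beta(1-k,2k-1)=\Beta(1-k,1-k)$. By~\eqref{eq:flux_ASY}, it thus suffices to prove that
\begin{equation}\label{eq:goal}
\lim_{\delta\to0}\delta^{2k-1}J_\beta(\x)=\rho^{-k}J_{\beta/j}(\hx)\times
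\begin{cases}\Beta(1-k,1-k),&\text{if }\{j,j+1\}\in\beta,\\ \Beta(1-k,2k-1),&\text{if }\{j,j+1\}\notin\beta.\end{cases}
\end{equation}

\smallskip\noindent\textbf{The branch.}
By Cauchy's theorem, we may deform the arcs in the closed upper half-plane, keeping them simple, disjoint, and away from the other marked points. We let each arc begin and end with a short real segment, called a \emph{foot}. A foot of $\gamma_r$ is \emph{inner} if it lies in $[x_{a_r},x_{b_r}]$. We claim that
\begin{equation}\label{eq:branch}
I>0\quad\text{whenever every $u_r$ lies on an inner foot of $\gamma_r$.}
\end{equation}
To see this, deform the unoccupied feet so that all feet are inner. By definition, $I>0$ when all the variables lie on initial feet. Moving one variable to its final foot takes it above $2m$ marked points and $m$ other variables, where $m$ is the number of links nested under its arc. This changes $\arg I$ by $-\pi(2k\cdot m-k\cdot2m)=0$, which proves~\eqref{eq:branch}. Conversely, positivity at one such configuration identifies the branch.

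\smallskip\noindent\textbf{One variable near $\xi$.}
Let $\mu(u):=|u-x_j|^{-k}|u-x_{j+1}|^{-k}$. Suppose that $\delta\to0$ and that one variable $u$ tends to $\xi$ along a foot, while each of the others tends to a point different from $\xi$ and from the marked points. For every other variable $v$, the factors $(v-u)^{2k}$ and $(v-x_j)^{-k}(v-x_{j+1})^{-k}$ cancel in the limit, up to a constant phase. Therefore,
\begin{equation}\label{eq:factor}
I/\mu(u)\longrightarrow\rho^{-k}\hat I,
\end{equation}
where $\hat I$ is, up to a constant phase, the integrand for $\hx$ in the remaining $N-1$ variables.

\smallskip\noindent\textbf{The case $\{j,j+1\}\in\beta$.}
Take the segment $[x_j,x_{j+1}]$ as the arc of this link, and keep the other arcs fixed, with inner feet. With $u=x_j+\delta\sigma$, we have $\delta^{2k-1}\mu(u)\,\ud u=\sigma^{-k}(1-\sigma)^{-k}\ud\sigma$. By~\eqref{eq:branch}, $\hat I$ is the branch used in $J_{\beta/j}$. So~\eqref{eq:goal} follows from~\eqref{eq:factor} by dominated convergence.

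\smallskip\noindent\textbf{The case $\{j,j+1\}\notin\beta$.}
Here $j+1$ is the left endpoint of its link, or $j$ is the right endpoint of its link. The reflection $z\mapsto-\bar z$ exchanges these two situations, respects~\eqref{eq:branch}, and conjugates the integrals. So we may assume the former.

Let $\gamma$ and $\gamma'$ be the arcs attached to $x_j$ and $x_{j+1}$, with variables $u$ and $u'$. Fix a small $\eta>0$, and let their feet at these points be $[\xi-\eta,x_j]$ and $[x_{j+1},\xi+\eta]$. We take all other feet inner, and all other parts of the arcs independent of $\delta$ and away from $\xi$. Let $s$ be the arclength from $u$ to $x_j$, and $t$ the arclength from $u'$ to $x_{j+1}$. We split $J_\beta$ into three parts.
\begin{itemize}[leftmargin=1.5em]
\item The region $\{s,t>\eta/2\}$ contributes $O(1)$, which disappears after multiplication by $\delta^{2k-1}$.
\item In the region $\{s\le t,\ s\le\eta/2\}$, put $s=\delta\sigma$. Then $\delta^{2k-1}\mu(u)\,\ud s=\sigma^{-k}(1+\sigma)^{-k}\ud\sigma$, whose integral over $(0,\infty)$ is $\Beta(1-k,2k-1)$. While $u'$ lies on its foot at $x_{j+1}$, we have
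\[
|u-u'|^{2k}\mu(u')=(s+t+\delta)^{2k}\,t^{-k}(t+\delta)^{-k}\le4^k(t+\delta)^k\,t^{-k}\le C\,t^{-k}.
\]
The only other singularities are the integrable ones at the fixed endpoints of the arcs. Hence dominated convergence applies, with the limit~\eqref{eq:factor}.
\item The region $\{t<s,\ t\le\eta/2\}$ is treated in the same way, with $u$ and $u'$ exchanged.
\end{itemize}
Let $\gamma_0$ and $\gamma_0'$ be the limits of $\gamma$ and $\gamma'$, which meet at $\xi$. Set $\varepsilon=1$ if $\gamma$ ends at $x_j$ and $\varepsilon=-1$ if it starts there, so that $\ud u=\varepsilon|\ud u|$ on that foot. We obtain
\[
\lim_{\delta\to0}\delta^{2k-1}J_\beta=\Beta(1-k,2k-1)\,\rho^{-k}\int_{\text{other arcs}}\Big(\varepsilon\int_{\gamma_0'}\hat I\,\ud u'+\int_{\gamma_0}\hat I\,\ud u\Big).
\]

It remains to identify the last integral. Place the other variables on their feet. The two functions $\hat I$ then have the same argument next to $\xi$, namely the constant argument that $I$ has when $u$ and $u'$ both lie on their feet next to $\xi$. They therefore form a single branch along the arc $\gamma_0+\varepsilon\gamma_0'$. For either sign $\varepsilon$, this arc joins the partners of $j$ and $j+1$, from the left one to the right one. It can be pushed off $\xi$ into the upper half-plane, because $\hat I$ is regular at $\xi$. The foot of $\gamma$ away from $\xi$ is inner both for $\gamma$ and for the new arc, and $\hat I>0$ there by~\eqref{eq:branch}. So the integral is $J_{\beta/j}(\hx)$, which proves~\eqref{eq:goal}.
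\end{proof}

\section{Pure partition functions}\label{sec:PPF}

We now construct the pure partition functions and prove the results stated in the introduction.

\subsection{Construction, analyticity, and positivity}

We have $\ell(\alpha,\beta)\le N$, with equality only for $\alpha=\beta$. Hence $\det\cM$ is a monic polynomial in $\nu$, and $\cM^{-1}$ is meromorphic in $k$. We can thus define meromorphic families of solutions $f_\alpha$ by
\begin{equation}\label{eq:def_f}
g_\beta=\sum_{\alpha\in\LP_N}\cM(\alpha,\beta)\,f_\alpha,\qquad\beta\in\LP_N .
\end{equation}
By Lemma~\ref{lem:CGI_PDE}, $\Delta^{k/2}f_\alpha$ satisfies (COV). Also $f_\emptyset=1$, and~\eqref{eq:arcs} gives $f_{\{\{1,2\}\}}=(x_2-x_1)^{1-2k}$.

\begin{lemma}
As meromorphic functions on $\{\Re k>0\}$, we have
\begin{equation}\label{eq:PPF_flux}
\Phi_jf_\alpha=(2k-1)\,\one\{\{j,j+1\}\in\alpha\}\,f_{\alpha/j}.
\end{equation}
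\end{lemma}

\begin{proof}
The map $\alpha\mapsto\alpha/j$ is a bijection from the patterns containing $\{j,j+1\}$ onto $\LP_{N-1}$. For such $\alpha$, this link either closes a loop with the same link of $\beta$, or joins two links of $\beta$. Therefore,
\begin{equation}\label{eq:loops}
\cM(\alpha,\beta)=\nu^{\one\{\{j,j+1\}\in\beta\}}\,\cM(\alpha/j,\beta/j).
\end{equation}
Multiply each side of~\eqref{eq:PPF_flux} by $\cM(\alpha,\beta)$ and sum over $\alpha$. By~\eqref{eq:def_f} and~\eqref{eq:loops}, this gives the two sides of~\eqref{eq:CGI_flux}. The claim follows since $\cM$ is generically invertible.
\end{proof}

For $N\ge1$, put $\tilde f_\alpha:=(2k-1)^{1-N}f_\alpha$. Then~\eqref{eq:PPF_flux} becomes
\begin{equation}\label{eq:tilde_flux}
\Phi_j\tilde f_\alpha=\one\{\{j,j+1\}\in\alpha\}\,\tilde f_{\alpha/j},\qquad N\ge2 .
\end{equation}

\begin{proposition}\label{prop:positive}
Let $N\ge1$, $\alpha\in\LP_N$, and $k_0>\frac13$. Then the family $\tilde f_\alpha$ is holomorphic near $k_0$, and it is positive on $\X_{2N}$ at $k=k_0$.
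\end{proposition}

\begin{proof}
We use induction on $N$. The case $N=1$ is explicit. For $N\ge2$, the degree~\eqref{eq:degree} is negative at $k_0$.

Let $m\ge0$ be the least integer for which $G^{(k)}:=(k-k_0)^m\tilde f_\alpha$ is holomorphic near $k_0$, and suppose that $m\ge1$. Then $G^{(k_0)}\not\equiv0$, for otherwise $G^{(k)}/(k-k_0)$ would be holomorphic by Cauchy's formula. On the other hand, Lemma~\ref{lem:flux}, equation~\eqref{eq:tilde_flux}, and the induction hypothesis give
\[
\Phi_jG^{(k_0)}=\lim_{k\to k_0}(k-k_0)^m\,\one\{\{j,j+1\}\in\alpha\}\,\tilde f_{\alpha/j}=0\qquad\text{for all }j .
\]
This contradicts Corollary~\ref{cor:unique}. Hence $m=0$, and~\eqref{eq:tilde_flux} holds at $k_0$.

At $k_0$, all the fluxes of $\tilde f_\alpha$ are non-negative by the induction hypothesis. Corollary~\ref{cor:unique}, applied to its imaginary part, shows that $\tilde f_\alpha$ is real. At least one flux is positive, because every link pattern has a link $\{j,j+1\}$. So $\tilde f_\alpha>0$ by Proposition~\ref{prop:max}.
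\end{proof}

For $\kappa\in(0,8)$ we set $\cZ_\emptyset:=1$ and, using $2k-1=(8-\kappa)/\kappa$,
\begin{equation}\label{eq:def_Z}
\cZ_\alpha:=\Delta^{k/2}f_\alpha=(8-\kappa)^{N-1}\,\kappa^{1-N}\Delta^{k/2}\tilde f_\alpha,\qquad N\ge1 .
\end{equation}
These functions are positive by Proposition~\ref{prop:positive}. They satisfy (PDE) and (COV) for generic $\kappa$, and hence for all $\kappa\in(0,8)$ by continuity. They satisfy (ASY) by~\eqref{eq:flux_ASY} and~\eqref{eq:PPF_flux}.

\subsection{Power-law bounds: proof of Proposition~\ref{prop:bounds}}

We check that $U_\alpha$ and $U$ are supersolutions and apply Proposition~\ref{prop:max} once more. Fix $j$, and let $y_i=1/(x_j-x_i)$ and $\sigma_i:=(-1)^{i-j+1}$ for $i\ne j$. Differentiating and using~\eqref{eq:partial}, we get
\[
\frac{\cD_jU_\alpha}{U_\alpha}=-2h\sum_{\substack{\{a,b\}\in\alpha\\ j\notin\{a,b\}}}(y_a-y_b)^2,
\qquad
\frac{\cD_jU}{U}=h(4-\kappa)\bigg[\Big(\sum_{i\ne j}\sigma_iy_i\Big)^2-\sum_{i\ne j}\sigma_iy_i^2\bigg].
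\]
The first expression is non-positive for $\kappa<6$. In the second, we have $y_{j+1}<\dots<y_n<y_1<\dots<y_{j-1}$, and in this order the signs $\sigma_i$ are $+,-,\dots,-,+$. For $a\le b\le c$, we have
\[
a^2-b^2+c^2-(a-b+c)^2=2(b-a)(c-b)\ge0\qquad\text{and}\qquad a-b+c\le c .
\]
Repeatedly replacing the three smallest numbers $a,b,c$ by $a-b+c$ shows that the bracket is non-positive (this is Szeg\H{o}'s inequality for alternating sums). Hence $\cD_jU\le0$ for $\kappa\ge6$.

Let $G$ be $U_\alpha$ if $\kappa<6$ and $U$ if $\kappa\in[6,8)$, and put $g:=\Delta^{-k/2}G$. Then $g$ has the negative degree~\eqref{eq:degree}, and it satisfies~(a) by~\eqref{eq:Lambda} and~\eqref{eq:div}. The function $wg$ is a product of powers of the differences $x_l-x_i$. The exponents are $1$ or $\frac32k>1$ in the first case, and $1$ or $3k-1>0$ in the second. In both cases, the exponents of neighboring pairs are at least $1$. Since $|\nabla g|\le Cg/\min_j(x_{j+1}-x_j)$, condition~(b) follows.

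Near $W_j$, the function $g$ is $\delta^q$ times a function that is smooth up to the wall, with $q\ge1-2k$. So its flux exists and satisfies~\eqref{eq:flux_ASY}. Moreover, as $\delta\to0$,
\[
\delta^{2h}U_\alpha\longrightarrow\one\{\{j,j+1\}\in\alpha\}\,U_{\alpha/j}(\hx)\qquad\text{and}\qquad\delta^{2h}U\longrightarrow U(\hx).
\]
Both bounds are trivial for $N=0$. If they hold for $N-1$, then by (ASY) the function $g-f_\alpha$, respectively $g-\sum_\alpha f_\alpha$, satisfies~(c). It is therefore non-negative by Proposition~\ref{prop:max}. \qed

\subsection{Finishing the proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:PPF}]
Proposition~\ref{prop:bounds} gives $\cZ_\alpha\le\Pi^{2|h|}$, so (PLB) holds. This completes the proof of existence. Items~1 and~2 follow from~\eqref{eq:def_Z} and Proposition~\ref{prop:positive}, since $k>\frac13$ means $\kappa\in(0,12)$.

Suppose that two collections equal $1$ on the empty pattern, satisfy (PDE), (COV), and (ASY), and agree on $\LP_{N-1}$. For $\alpha\in\LP_N$, divide their difference by $\Delta^{k/2}$. The result is a solution whose fluxes vanish by~\eqref{eq:flux_ASY}, and whose degree~\eqref{eq:degree} is negative because $k>\frac12$. It is zero by Corollary~\ref{cor:unique}. Uniqueness follows by induction.

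Given $\alpha\in\LP_N$, remove its links one at a time, each time choosing a link between neighbors, and let $\mathcal L_\alpha$ be the corresponding composition of the $N$ limits in (ASY). Then $\mathcal L_\alpha\cZ_{\alpha'}=\one\{\alpha=\alpha'\}$ for $\alpha'\in\LP_N$, which proves linear independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CGI} and Proposition~\ref{prop:meander}]
By~\eqref{eq:def_f}, we have $\cF_\beta=\sum_\alpha\nu^{\ell(\alpha,\beta)}\cZ_\alpha$ as meromorphic functions of $\kappa$. The right side is real-analytic on $(0,8)$ and satisfies (PDE) and (COV). This gives the extension and Proposition~\ref{prop:meander}.

For (PLB), the bounds $|\nu|\le2$ and $|\LP_N|\le4^N$ give $|\cF_\beta|\le8^N\Pi^{2|h|}$. Three consecutive points with gaps $a$ and $b$ contribute at least $(a+b)/\sqrt{ab}\ge2$ to $\Pi$, and every factor of $\Pi$ is at least $1$. Using the triples $(x_{2r-1},x_{2r},x_{2r+1})$, we get $\Pi\ge2^{N-1}$. Hence $|\cF_\beta|\le8\,\Pi^{2|h|+3}$.

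The three ranges of $\kappa$ in the theorem are those where $\nu>0$, $\nu=0$, and $\nu<0$. Since $\cZ_\alpha>0$ and $\ell(\alpha,\beta)\ge1$, (POS) and (NUL) follow at once.

For (SGN), note that $\mathcal L_\alpha\cF_\beta=\cM(\alpha,\beta)$, and that $\mathcal L_\alpha$ preserves weak inequalities. The choice $\alpha=\beta$ gives $\nu^N$. As $N\ge2$, there is a $j$ with $\{j,j+1\}\notin\beta$. The pattern $\alpha$ which contains $\{j,j+1\}$ and has $\alpha/j=\beta/j$ gives $\nu^{N-1}$, by~\eqref{eq:loops}. These two numbers have opposite signs, so $\cF_\beta$ takes both signs. Since $\X_{2N}$ is connected, $\cF_\beta$ also has a zero.
\end{proof}

\end{document}
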